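\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ha}{\mathcal{H}}

\title{A short proof of the bias formulas for local digital estimators
of planar Boolean models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Svane determined the weights for which a weighted sum of $2\times2$
configuration counts is an asymptotically unbiased estimator of a specific
intrinsic volume of a planar Boolean model of discs, and she found the leading
terms of the bias. We give an elementary proof. Given that two opposite vertices
of a lattice cell are uncovered, the other two are independent, and their
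distribution is found by counting the corners of one digitized disc. This gives
all configuration probabilities in closed form, and the bias formulas are their
Taylor expansions. The method also covers convex grains in which a disc slides
freely, and smooth sets in the design based setting.
\end{abstract}

\section{Introduction}\label{intro}
A binary image of a set $X\subseteq\R^2$ records which points of a square lattice
with spacing $a$ belong to $X$. The area $V_2(X)$, the boundary length $2V_1(X)$
and the Euler characteristic $V_0(X)$ are commonly estimated from the image by
giving each lattice cell a weight, according to the colours of its four vertices,
and adding up. One would like to know which weights give the right answer on
average as $a\to0$.

Ohser, Nagel and Schladitz \cite{ONS} tested particular weights on Boolean
models. Svane \cite{S} settled the question for arbitrary weights and planar
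Boolean models of discs. Her main result characterizes the asymptotically
unbiased weights by linear equations and gives the leading terms of the bias. It
appears as Theorems~\ref{length} and~\ref{euler} below, and our purpose is to
prove it more simply.

The proof in \cite{S} uses inclusion--exclusion to reduce the problem to parallel
areas of finite sets. It replaces each finite set by its convex hull, applies the
rotational mean value formula, and evaluates the error by a power series of Kampf
and Kiderlen \cite{KK}. The later work of H\"orrmann and Svane \cite{HS} in
higher dimensions also passes through convex hulls and relies on \cite{KK}.

We replace all this by two observations on the image of a single disc. It
contains no chessboard cell, and the cells with one black vertex outnumber those
with one white vertex by four. The first observation makes two opposite vertices
in the Boolean model conditionally independent, and the second determines their
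distribution. We obtain an exact formula at positive $a$, in which the only
geometric quantity left is the area common to two discs. The proof occupies
Sections~\ref{local}--\ref{discs}. It takes as known only basic properties of
Poisson processes and the classical values \eqref{miles} of the quantities to be
estimated.

The facts about a single set are not new. The corner count is an instance of
Gray's formula for the Euler number of an image \cite{Gray}, and Pavlidis
\cite{Pav} and Serra \cite{Serra} showed that fine digitization preserves the
topology of regular sets. Lachi\`eze-Rey \cite{LR} averaged such a count over
translations to express $V_0$ by three-point covariograms. The relation between
the covariogram and the boundary length goes back to Matheron \cite{Math}. We
prove what we need of these facts. Our contribution is to apply them to the
individual grains and to combine them with conditional independence.

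The last two sections are not needed for the main result. Section~\ref{general}
extends it to the more general grains of \cite[Section~5]{S}.
Section~\ref{design} deduces the design based theorems of \cite[Section~8]{S},
which are proved there and in \cite{S2} by expanding a tube formula. We do not
revisit the first-order results of \cite{S} on standard random sets and gentle
sets.

\section{Local digital estimators}\label{local}
Let $C_0$ consist of $x_0=(0,0)$, $x_1=(1,0)$, $x_2=(0,1)$ and $x_3=(1,1)$. A
\emph{configuration} is a subset $\xi\subseteq C_0$. Its points are called black
and the other points of $C_0$ white. Under quarter turns of the square, the
configurations fall into six classes $\eta_j$ of sizes $d_j$:
\begin{center}
\begin{tabular}{lcccccc}
\hline
$j$&1&2&3&4&5&6\\
\hline
black vertices&none&one&two adjacent&two opposite&three&four\\
$d_j$&1&4&4&2&4&1\\
\hline
\end{tabular}
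\end{center}
If a measure $\nu$ on the configurations gives mass $\nu_j$ to each member of
$\eta_j$, then listing the colours of the two remaining vertices shows that
\begin{equation}\label{pairs}
\begin{split}
\nu(x_0\text{ white},\ x_1\text{ black})&=\nu_2+\nu_3+\nu_4+\nu_5,\\
\nu(x_0\text{ white},\ x_3\text{ black})&=\nu_2+2\nu_3+\nu_5.
\end{split}
\end{equation}

The \emph{trace} of a set $X$ is the configuration
$\tau(X)=\{x\in C_0\mid ax\in X\}$. Let $N_j(X)$ be the number of $y\in a\Z^2$
with $\tau(X-y)\in\eta_j$, that is, the number of lattice cells of type $\eta_j$.
A local estimator of $V_i(X)$ has the form $\hat V_i(X)=a^i\sum_jw_jN_j(X)$ with
real weights $w_1,\dots,w_6$ that do not depend on $a$.

Let $X$ be compact and let $R$ be a uniform random rotation. For $\xi\in\eta_j$,
$j\ge2$, and $s>0$, put
\[
m_j(X)=EV_2(\{z\mid\tau(RX+z)=\xi\}),\qquad
g_X(s)=EV_2\big(RX\setminus(RX+sx_1)\big).
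\]
Because of the rotation, $m_j$ does not depend on the choice of $\xi$. If $U$ is
uniform in $[0,a)^2$ and independent of $R$, then summing over the lattice and
integrating over $U$ amounts to integrating over the plane, so
\begin{equation}\label{average}
EN_j(RX+U)=a^{-2}d_jm_j(X).
\end{equation}
We call $X$ \emph{resolved} if, almost surely, the counts for $RX+U$ satisfy
\[
N_4=0,\qquad N_2-N_5=4V_0(X).
\]

\begin{lem}\label{single}
If $X$ is resolved, then $m_4=0$ and
\[
m_2=g_X(a)-\tfrac12g_X(\sqrt2a)+\tfrac12a^2V_0(X),\quad
m_3=g_X(\sqrt2a)-g_X(a),\quad m_5=m_2-a^2V_0(X).
\]
\end{lem}

\begin{proof}
By \eqref{average}, $m_4=0$ and $m_2-m_5=a^2V_0(X)$. By \eqref{pairs},
$m_2+m_3+m_5=g_X(a)$ and $m_2+2m_3+m_5=g_X(\sqrt2a)$. Solve these equations.
\end{proof}

\section{The planar Boolean model}\label{boolean}
Let $\Xi=\bigcup_n(z_n+K_n)$, where $\{z_n\}$ is a stationary Poisson process of
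intensity $\gamma>0$ and the $K_n$ are independent copies of a random convex body
$K$, independent of $\{z_n\}$. We assume that the law of $K$ is rotation
invariant and that $EV_1(K)$ and $EV_2(K)$ are finite. Put
\[
q=P(0\notin\Xi)=e^{-\gamma EV_2(K)},\qquad\lambda=\tfrac{\gamma}{\pi}EV_1(K).
\]
The quantities to be estimated are the specific intrinsic volumes, which by
\cite[Theorem~9.1.4]{SW} are
\begin{equation}\label{miles}
\overline V_2(\Xi)=1-q,\qquad\overline V_1(\Xi)=\pi\lambda q,\qquad
\overline V_0(\Xi)=(\gamma-\pi\lambda^2)q.
\end{equation}
Here one counts only the $N_0$ cells inside an observation window and uses
$\hat V_i(\Xi)=a^{i-2}\sum_jw_jN_j/N_0$. By stationarity and isotropy,
$p_j=P(\tau(\Xi)=\xi)$ is the same for all $\xi\in\eta_j$, and
\begin{equation}\label{mean}
E\hat V_i(\Xi)=a^{i-2}\sum_{j=1}^6d_jw_jp_j.
\end{equation}

\begin{prop}\label{exact}
Suppose that $K$ is almost surely resolved, and put
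\[
G_1=\gamma Eg_K(a),\qquad G_2=\gamma Eg_K(\sqrt2a),\qquad
\mu=G_1-\tfrac12G_2+\tfrac12\gamma a^2.
\]
Then $p_1=qe^{-G_2-2\mu}$ and
\begin{align*}
p_2&=qe^{-G_2}e^{-\mu}(1-e^{-\mu}),& p_3&=q(e^{-G_1}-e^{-G_2})+p_4,\\
p_4&=qe^{-G_2}(1-e^{-\mu})^2,& p_5&=q(1-e^{-G_1})-p_2-p_3-p_4.
\end{align*}
\end{prop}

\begin{proof}
Sort the grains $z_n+K_n$ by their traces. The numbers of grains with the various
non-empty traces are independent Poisson variables, with mean $\gamma Em_j(K)$
for a trace in $\eta_j$. The grains that cover $ax_1$ but not $ax_0$ have mean
number $G_1$, and those that cover $ax_3$ but not $ax_0$ have mean number $G_2$.
Both families are independent of the grains that cover $ax_0$. So \eqref{pairs}
gives
\[
p_2+p_3+p_4+p_5=q(1-e^{-G_1}),\qquad p_2+2p_3+p_5=q(1-e^{-G_2}),
\]
and the formulas for $p_3$ and $p_5$ follow.

Now condition on the event that $x_0$ and $x_3$ are white, which has probability
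$qe^{-G_2}$. This removes all non-empty traces except $\{x_1\}$, $\{x_2\}$ and
$\{x_1,x_2\}$, and does not affect the numbers of these. By Lemma~\ref{single}
their means are $\mu$, $\mu$ and $0$. Hence $x_1$ and $x_2$ are conditionally
independent, each white with probability $e^{-\mu}$. This gives $p_1$, $p_2$ and
$p_4$.
\end{proof}

\section{Boolean models with discs as grains}\label{discs}
In this section $K$ is a disc with random radius $r$, where $Er^2<\infty$ and
$r\ge\eps$ almost surely for some $\eps>0$. Thus $\lambda=\gamma Er$.

\begin{lem}\label{disc}
A disc of radius $r\ge a$ is resolved.
\end{lem}

\begin{proof}
The horizontal chords of a disc have a common axis of symmetry and shrink away
from the centre. So the black points in the lattice rows form nested intervals,
and the non-empty rows are consecutive. There is at least one, since $r\ge a$.

Consider the cells between two adjacent rows, ignoring those of types $\eta_1$,
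$\eta_3$ and $\eta_6$. If both rows are non-empty, then at each end either they
stop in the same column, which contributes nothing, or one protrudes, which
contributes one cell of type $\eta_2$ and one of type $\eta_5$. If exactly one
row is non-empty, we get two cells of type $\eta_2$. This last case occurs twice,
at the top and at the bottom. Hence $N_4=0$ and $N_2-N_5=4$.
\end{proof}

So Proposition~\ref{exact} applies for $a\le\eps$. Two discs of radius $r$ with
centres at distance $s\le2r$ meet in a lens of area
$4\int_{s/2}^r\sqrt{r^2-y^2}\,dy$, whence
\[
g_K(s)=4\int_0^{s/2}\sqrt{r^2-y^2}\,dy=2rs-\frac{s^3}{12r}+O(s^5),
\]
uniformly in $r\ge\eps$. Write
\[
t=a\lambda,\qquad h=a^2\gamma,\qquad k=\tfrac1{12}a^3\gamma E(r^{-1}).
\]
Up to $O(a^5)$, the four exponents in Proposition~\ref{exact} are
\begin{equation}\label{exponents}
\begin{aligned}
G_1&=2t-k,&\qquad G_2+\mu&=(2+\sqrt2)t+\tfrac12h-(1+\sqrt2)k,\\
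G_2&=2\sqrt2\,t-2\sqrt2\,k,& G_2+2\mu&=4t+h-2k.
\end{aligned}
\end{equation}
We insert them in
\[
e^{-(\alpha t+\beta h-\delta k)}
=1-\alpha t-\beta h+\tfrac12\alpha^2t^2+\delta k+\alpha\beta\,th
-\tfrac16\alpha^3t^3+O(a^4).
\]
This gives the first four rows of the following table of coefficients. The last
two are sums and differences of earlier rows, as prescribed by
Proposition~\ref{exact}.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccccc}
&t&h&t^2&k&th&t^3\\
\hline
1-e^{-G_1}&2&0&-2&-1&0&\frac43\\
e^{-G_1}-e^{-G_2}&2\sqrt2-2&0&-2&1-2\sqrt2&0&\frac{8\sqrt2-4}{3}\\
\hline
p_2/q&2-\sqrt2&\frac12&2\sqrt2-5&\sqrt2-1&\frac{\sqrt2-6}{2}&\frac{22-7\sqrt2}{3}\\
p_4/q&0&0&6-4\sqrt2&0&2-\sqrt2&2\sqrt2-4\\
p_3/q&2\sqrt2-2&0&4-4\sqrt2&1-2\sqrt2&2-\sqrt2&\frac{14\sqrt2-16}{3}\\
p_5/q&2-\sqrt2&-\frac12&6\sqrt2-7&\sqrt2-1&\frac{3\sqrt2-2}{2}&\frac{10-13\sqrt2}{3}
\end{array}
\]
Multiplying the row of $p_j/q$ by $d_jw_j$ and adding, we get
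\begin{equation}\label{expansion}
\sum_{j=2}^5d_jw_jp_j
=q\big(ac_3\lambda+a^2(c_4\gamma+c_5\lambda^2)+a^3\beta_3\big)+O(a^4),
\end{equation}
where $\beta_3=c_6\gamma E(r^{-1})+c_7\gamma\lambda+c_8\lambda^3$ and, with the
numbering of \cite{S},
\begin{align*}
c_3&=4\big((2-\sqrt2)(w_2+w_5)+(2\sqrt2-2)w_3\big),\\
c_4&=2(w_2-w_5),\\
c_5&=4\big((2\sqrt2-5)w_2+(4-4\sqrt2)w_3+(3-2\sqrt2)w_4+(6\sqrt2-7)w_5\big),\\
c_6&=\tfrac13\big((\sqrt2-1)(w_2+w_5)+(1-2\sqrt2)w_3\big),\\
c_7&=2\big((\sqrt2-6)w_2+(4-2\sqrt2)w_3+(2-\sqrt2)w_4+(3\sqrt2-2)w_5\big),\\
c_8&=\tfrac43\big((22-7\sqrt2)w_2+(14\sqrt2-16)w_3+(3\sqrt2-6)w_4
+(10-13\sqrt2)w_5\big).
\end{align*}

We can now state the main result of \cite{S}. The weights must work without
knowledge of the intensity, so convergence, unbiasedness and rates are required
for every $\gamma>0$. The law of $r$ may be kept fixed.

\begin{thm}\label{length}
The mean $E\hat V_1(\Xi)$ has a finite limit as $a\to0$ if and only if
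$w_1=w_6=0$. In that case
\[
E\hat V_1(\Xi)=\tfrac1\pi c_3\overline V_1(\Xi)+aq(c_4\gamma+c_5\lambda^2)
+a^2q\beta_3+O(a^3).
\]
The estimator is then asymptotically unbiased if and only if $c_3=\pi$. Its bias
is $O(a^2)$ if and only if in addition $c_4=c_5=0$, and it then equals
$a^2q\beta_3+O(a^3)$.
\end{thm}

\begin{thm}\label{euler}
The mean $E\hat V_0(\Xi)$ has a finite limit as $a\to0$ if and only if
$w_1=w_6=0$ and $c_3=0$. In that case
\[
E\hat V_0(\Xi)=q(c_4\gamma+c_5\lambda^2)+aq\beta_3+O(a^2).
\]
The estimator is then asymptotically unbiased if and only if $c_4=1$ and
$c_5=-\pi$, in which case its bias is $aq\beta_3+O(a^2)$.
\end{thm}

\begin{proof}[Proof of Theorems~\ref{length} and~\ref{euler}]
As $a\to0$, we have $p_1\to q$ and $p_2,\dots,p_5\to0$, so the sum in
\eqref{mean} tends to $w_1q+w_6(1-q)$. For $i<2$, a finite limit of
$E\hat V_i(\Xi)$ forces this to vanish. Since $q$ runs through $(0,1)$ as
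$\gamma$ varies, $w_1=w_6=0$. With these two weights zero, $E\hat V_i(\Xi)$ is
$a^{i-2}$ times \eqref{expansion}. This gives both expansions, and it shows that
the limit is finite for $i=0$ exactly when $c_3=0$. The other claims follow by
comparison with \eqref{miles}, because $\gamma$ and $\lambda^2=\gamma^2(Er)^2$
are linearly independent functions of $\gamma$.
\end{proof}

The same limit shows that $\hat V_2$ is asymptotically unbiased exactly when
$w_1=0$ and $w_6=1$. In each theorem one may choose $w_5$ freely, after which the
conditions on $c_4$, $c_3$ and $c_5$ determine $w_2$, $w_3$ and $w_4$ in turn.
The factor $q$ in front of $\beta_3$ is present in the expansion derived in
\cite{S}, but is omitted from the two final bias formulas there.

\section{More general grains}\label{general}
A compact set $X$ is \emph{$\eps$-regular} if for each $x\in\partial X$ there is
a unit vector $n(x)$ such that the open discs of radius $\eps$ about
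$x-\eps n(x)$ and $x+\eps n(x)$ lie inside and outside $X$, respectively. Then
$\partial X$ is a compact $C^1$ curve with outer normal $n$, see \cite{Wal}, and
its length is $2V_1(X)$. A convex body in which a disc of radius $\eps$ slides
freely is $\eps$-regular. For $x,y\in\partial X$,
\begin{equation}\label{normals}
|\langle y-x,n(x)\rangle|\le\frac{|x-y|^2}{2\eps},\qquad
|n(x)-n(y)|\le\frac{|x-y|}{\eps}.
\end{equation}
The first inequality says that $y$ lies in neither disc at $x$. For the second,
the inner disc at either point misses the outer disc at the other, so
$|x-y\pm\eps(n(x)+n(y))|^2\ge4\eps^2$. Add these two inequalities and use
$|n(x)+n(y)|^2=4-|n(x)-n(y)|^2$.

The next two lemmas take the place of the lens formula and of Lemma~\ref{disc}.

\begin{lem}\label{cov}
If $X$ is $\eps$-regular and $s\le2\eps$, then
\[
0\le\tfrac2\pi V_1(X)s-g_X(s)\le V_1(X)\frac{s^3}{4\eps^2}.
\]
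\end{lem}

\begin{proof}
Fix a unit vector $u$ and let $M(z)$ be the number of points of $\partial X$ on
the segment $[z,z+su]$. The map $(x,y)\mapsto x-yu$ on $\partial X\times[0,s]$
has Jacobian $|\langle n(x),u\rangle|$. By the area formula, these points are
transversal crossings for almost all $z$, and
$\int M\,dz=s\int_{\partial X}|\langle n,u\rangle|\,d\Ha^1$. The count $M$ is odd
when exactly one endpoint lies in $X$, which happens on a set of area
$2V_2(X\setminus(X+su))$.

The difference $M-1_{\{M\text{ odd}\}}$ lies in $[0,M]$ and vanishes unless
$M\ge2$. In that case every crossing has
$|\langle n,u\rangle|\le\theta:=s/(2\eps)$ by \eqref{normals}. So the area
formula gives
\[
0\le s\int_{\partial X}|\langle n,u\rangle|\,d\Ha^1-2V_2(X\setminus(X+su))
\le s\theta\int_{\partial X}1_{\{|\langle n,u\rangle|\le\theta\}}\,d\Ha^1.
\]
Now average over $u$. The mean of $|\langle n,u\rangle|$ is $2/\pi$, and the mean
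of the indicator is $\frac2\pi\arcsin\theta\le\theta$.
\end{proof}

\begin{lem}\label{regular}
If $X$ is $\eps$-regular and $a<\eps/2$, then $X$ is resolved.
\end{lem}

\begin{proof}
Almost surely, the lattice lines cross the boundary of $RX+U$ transversally and
away from the lattice points. Fix such a position and call the moved set $X$
again.

For each closed cell $Q$, choose one of the four lattice directions $u$ such that
$\langle n,u\rangle>0$ on $\partial X\cap Q$, and call it \emph{upward}. This is
possible because at any one boundary point some $u$ has
$\langle n,u\rangle\ge1/\sqrt2$, while $n$ varies on $\partial X\cap Q$ by at
most $\sqrt2a/\eps<1/\sqrt2$. Call the lower side of $Q$ its \emph{base}. A point
moving upward in $Q$ can leave $X$ but cannot enter it. Therefore $Q$ is not of
type $\eta_4$, it has a black vertex if and only if its base has one, and
$X\cap Q$ deformation retracts onto the part of $X$ in the base.

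For a cell, edge or vertex $\sigma$, put
\[
\Delta(\sigma)=V_0(X\cap\sigma)-1_{\{\sigma\text{ has a black vertex}\}}.
\]
We have just seen that $\Delta$ takes the same value on a cell and on its base.
It vanishes on vertices and on edges that $\partial X$ crosses at most once.
Along any other edge one both enters and leaves $X$, so the upward directions of
the two adjacent cells are perpendicular to that edge. They are equal, since both
make an acute angle with $n$ at a crossing. Such an edge is thus the base of
exactly one cell, and hence the sums of $\Delta$ over the cells and over the
edges agree.

By additivity, $V_0(X)$ is the sum of $(-1)^{\dim\sigma}V_0(X\cap\sigma)$ over
all cells, edges and vertices. The terms $\Delta(\sigma)$ cancel, leaving
\[
V_0(X)=\sum_\sigma(-1)^{\dim\sigma}1_{\{\sigma\text{ has a black vertex}\}}.
\]
Share each edge between its two cells and each vertex among its four. Cells of
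types $\eta_1,\eta_2,\eta_3,\eta_5,\eta_6$ then contribute
$0,\frac14,0,-\frac14,0$, so $4V_0(X)=N_2-N_5$.
\end{proof}

\begin{thm}
Let $\Xi$ be as in Section~\ref{boolean}, and suppose that for some $\eps>0$ a
disc of radius $\eps$ almost surely slides freely in $K$. Then
Theorems~\ref{length} and~\ref{euler} hold with $\beta_3$ replaced by $O(1)$.
\end{thm}

\begin{proof}
Proposition~\ref{exact} applies by Lemma~\ref{regular}. By Lemma~\ref{cov} and
$EV_1(K)<\infty$, the equations \eqref{exponents} hold with $k=0$ and error
$O(a^3)$. So \eqref{expansion} holds up to $O(a^3)$, and the rest of the proof is
unchanged.
\end{proof}

\section{The design based setting}\label{design}
Finally, let a fixed set $X$ be observed on a uniformly translated and rotated
lattice. Equivalently, we observe $RX+U$ on $a\Z^2$. We take $w_1=w_6=0$, as we
must for $i<2$, since $N_1$ is infinite and $N_6$ is of order $a^{-2}$.

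\begin{thm}\label{designthm}
Let $X\ne\emptyset$ be $\eps$-regular for some $\eps>0$, for instance a compact
two-dimensional $C^2$ submanifold with boundary. Then, for $i=0,1$,
\[
a^{-i}E\hat V_i(X)=\frac{c_3}{\pi a}V_1(X)+c_4V_0(X)+O(a).
\]
In particular, $E\hat V_1(X)$ tends to $c_3V_1(X)/\pi$ with error $O(a)$, and
with error $O(a^2)$ if $c_4=0$. The mean $E\hat V_0(X)$ has a finite limit if and
only if $c_3=0$, and $\hat V_0$ is asymptotically unbiased for all such $X$ if
and only if also $c_4=1$. Its bias is then $O(a)$.
\end{thm}

\begin{proof}
Put $t=aV_1(X)/\pi$ and $h=a^2V_0(X)$. By Lemmas~\ref{single}, \ref{cov}
and~\ref{regular}, we have $m_4=0$ for small $a$ and, up to $O(a^3)$,
\[
m_2=(2-\sqrt2)t+\tfrac12h,\qquad m_3=(2\sqrt2-2)t,\qquad
m_5=(2-\sqrt2)t-\tfrac12h.
\]
Thus $\sum_jd_jw_jm_j=c_3t+c_4h+O(a^3)$, and \eqref{average} gives the claim.
\end{proof}

Exchanging black and white has the same effect as exchanging $w_2$ and $w_5$,
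which preserves $c_3$ and changes the sign of $c_4$. Hence it leaves $\hat V_1$
unchanged when $c_4=0$, and it changes the sign of $\lim_{a\to0}E\hat V_0$ when
$c_3=0$. With this remark, Theorem~\ref{designthm} contains both theorems of
\cite[Section~8]{S}, and it gives the rates of the second without the assumption
of a $C^3$ boundary.

\end{document}
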